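# The Arthur–Nimue–Merlin degrees embed into themselves in reverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abou Samra and Madore embedded the Turing degrees, with their order reversed, into the basic Arthur–Nimue–Merlin degrees. We do the same for the whole lattice of Arthur–Nimue–Merlin degrees, that is, for all Lawvere–Tierney topologies on the effective topos. On the non-degenerate degrees, the embedding can be chosen to keep the join and incomparability properties of their co-Turing degrees. We also determine exactly which partial orders embed into this lattice: the suborders of $(\mathcal P(\mathbb R),\subseteq)$. Finally, we extend the co-Turing embedding itself to the enumeration degrees.

## 1. Introduction

The Arthur–Nimue–Merlin degrees form a lattice $\mathcal D$, isomorphic to the lattice of Lawvere–Tierney topologies on the effective topos [LvO, Ki]. It has a least element $\mathbf 0$, a degenerate greatest element $\top$, and a greatest non-degenerate element $\boldsymbol\omega$, which is the double negation topology.

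The lattice contains the Turing degrees [H] and, more generally, the *subTuring degrees*, which are the degrees of partial functions [KN1]. It also contains the *basic degrees* of Lee and van Oosten [LvO]. Examples of these are the degrees $\mathrm{Error}_{1/m}$ for $m\ge3$, which become weaker as $m$ grows. Definitions are recalled in Section 2.

### Previous results

Abou Samra and Madore [AM] assign to each Turing degree $\mathbf a$ a basic degree $\mathrm{coT}(\mathbf a)$. Their main theorem and its proof show that, for Turing degrees $\mathbf a,\mathbf b$,
$$
\mathbf a\le\mathbf b
\iff \mathrm{coT}(\mathbf b)\le\mathrm{coT}(\mathbf a)
\iff \mathrm{coT}(\mathbf a)\vee\mathbf b=\boldsymbol\omega .
$$
They also prove that $\mathrm{coT}(\mathbf a)$ and $\mathbf b$ are incomparable when $\mathbf a,\mathbf b\ne\mathbf 0$. They describe a natural extension of $\mathrm{coT}$ to all of $\mathcal D$ and observe that it is not injective.

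The other main embedding theorem known to us is due to Kihara and M. Ng [KN3]. It says that $\mathcal P(\mathbb N)/\mathrm{Fin}$ embeds into the basic degrees, which therefore contain an antichain of size $\mathfrak c=2^{\aleph_0}$.

### New results

The first theorem replaces the Turing degrees by all non-degenerate degrees.

**Theorem A.** *Fix $m\ge3$. There is a map $\Phi$ from $[\mathbf 0,\boldsymbol\omega]$ to the basic degrees, with $\Phi(\mathbf 0)=\boldsymbol\omega$ and $\Phi(\boldsymbol\omega)=\mathbf 0$, such that the following hold for all $\mathbf f,\mathbf g\le\boldsymbol\omega$ and all Turing degrees $\mathbf a,\mathbf b$.*

1. $\mathbf f\le\mathbf g\iff\Phi(\mathbf g)\le\Phi(\mathbf f)$.
2. $\mathbf g\le\mathbf b\iff\mathrm{coT}(\mathbf b)\le\Phi(\mathbf g)\iff\Phi(\mathbf g)\vee\mathbf b=\boldsymbol\omega$.
3. *If $\mathbf g\not\le\mathbf b$, then every subTuring degree below $\Phi(\mathbf g)\vee\mathbf b$ is below $\mathbf b$. If $\mathbf 0<\mathbf g<\boldsymbol\omega$, then $\Phi(\mathbf g)$ is incomparable with every nonzero subTuring degree.*
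4. $\mathrm{coT}(\mathbf a)\le\Phi(\mathbf a)\le\mathrm{coT}(\mathbf a)\vee\mathrm{Error}_{1/m}$.

Parts 2 and 4 imply the nontrivial direction of the main theorem of [AM], which we do not use.

The second theorem is best possible for order embeddings, since it identifies all suborders of $\mathcal D$.

**Theorem B.** *For a partial order $Q$, the following are equivalent.*

1. *$Q$ embeds into $\mathcal D$.*
2. *$Q$ embeds into $(\mathcal P(\mathbb R),\subseteq)$.*
3. *For all Turing degrees $\mathbf a<\mathbf b$, there are both an order-preserving and an order-reversing embedding of $Q$ into the basic degrees in $[\mathrm{coT}(\mathbf b),\mathrm{coT}(\mathbf a)]$.*

*In particular, the basic degrees in each such interval contain a reversed copy of all of $\mathcal D$, a copy of every partial order of size at most $\mathfrak c$, and an antichain of size $2^{\mathfrak c}$.*

The third theorem gives two canonical embeddings.

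**Theorem C.** *The map $\mathrm{coT}$ extends to an order-reversing embedding of the enumeration degrees into the basic degrees. The same construction, applied to upward closed mass problems, gives an order-reversing embedding of the Muchnik degrees into the basic degrees.*

All embeddings are embeddings of partial orders, and we work in ZFC. We do not know whether $\Phi$ in Theorem A can be chosen to agree exactly with $\mathrm{coT}$ on the Turing degrees.

### Method

The oracle $\mathrm{coT}(A)$ lets Nimue send a bit, which Merlin encrypts with the key $A$. We let Nimue choose a new key at every move, from an arbitrary set of keys. The compactness argument of [AM] uses the fact that she has only two moves. We replace it by an induction that produces finite certificates for Merlin (Section 3).

Joining to $\boldsymbol\omega$ with a Turing degree cannot, by Theorem A(2), distinguish the images of degrees that have no Turing upper bound. We therefore need a second separation principle, which we prove using the recursion theorem and 1-generic sets (Section 4).

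The search for finite certificates is inspired by the strategy fragments of [AM] and by their treatment of $\mathrm{Error}_{1/3}$. The dichotomy in Proposition 3.2 resembles an argument that [AM] credit to the MathOverflow user "Pastebee". Lemma 2.1 is a form of the generalised Phoa theorem of [KN2].

A bare embedding of $\mathcal P(\mathbb R)$ can also be extracted from the ideals of [KN3] using an almost disjoint family, although we have not seen this stated. Those degrees compute all hyperarithmetic sets by [vO], so they cannot give Theorem A(3) or Theorem B(3).

## 2. Preliminaries

### The degrees

An *oracle* is a function $g:\mathbb N\to\mathcal P(\mathcal P(\mathbb N))$. The game reducing $f$ to $g$ starts with an input $n$ and a target $T\in f(n)$.

Arthur sees only $n$ and Merlin's replies, and he follows a partial computable strategy. At each turn he either outputs a number, which ends the game, or asks a question $q$. In the second case Nimue, who sees everything, chooses $R\in g(q)$, and Merlin replies with some $r\in R$.

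Arthur and Nimue win if Arthur outputs an element of $T$ or if Merlin has no legal reply. They lose in all other cases, including infinite play. We write $f\le g$ if they have strategies that win from every initial configuration. This is a preorder [Ki], and its quotient is $\mathcal D$. We often identify an oracle with its degree.

A partial function $p$ is identified with the oracle whose value is $\{\{p(n)\}\}$ for $n\in\operatorname{dom}p$ and $\varnothing$ otherwise. Sets are identified with their characteristic functions.

A *basic oracle* is a constant oracle, identified with its value $G\subseteq\mathcal P(\mathbb N)$. The empty family has degree $\mathbf 0$, and $\{\{0\},\{1\}\}$ has degree $\boldsymbol\omega$. Throughout, $m\ge3$ is fixed, $[m]=\{0,\dots,m-1\}$, and
$$
\mathrm{Err}=\mathrm{Error}_{1/m}=\{[m]\setminus\{c\}:c<m\}.
$$

We use the following elementary facts (see [AM, §§2–3]).

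* The join $f\vee g$ lets Arthur query either oracle.
* If $\varnothing\notin g(n)$ for all $n$, then $g\le\boldsymbol\omega$.
* For $B\subseteq\mathbb N$, a reduction to $g\vee B$ amounts to a reduction to $g$ in which Arthur's strategy is partial $B$-computable.

In particular, $g\le B$ if and only if there is an index $e$ such that
$$
\varphi_e^B(n){\downarrow}\in T\quad\text{for all } n \text{ and all } T\in g(n). \tag{$*$}
$$
We then say that $e$ *witnesses* $g\le B$. If $g$ is a nonempty basic oracle, $(*)$ gives a number common to all its members. Hence a basic degree below a Turing degree is $\mathbf 0$.

The join of two basic degrees is basic. Indeed, for nonempty families $F,G$, it is represented by $\{P\times Q:P\in F,\ Q\in G\}$, with pairs coded as numbers.

### Tests

A *test* is an oracle $h$ with $|h(n)|\le1$ for all $n$, that is, a partial multivalued function. There are exactly $\mathfrak c$ tests.

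**Lemma 2.1.** *If $f\not\le g$, then some test $h$ satisfies $h\le f$ and $h\not\le g$.*

*Proof.* List Arthur's strategies as $\sigma_0,\sigma_1,\dots$. Let $\sigma'_k$ be the strategy that behaves on input $n$ as $\sigma_k$ behaves on input $\langle k,n\rangle$. It is not part of a reduction of $f$ to $g$. Since Nimue sees the initial configuration, there is a single configuration $(n_k,T_k)$, with $T_k\in f(n_k)$, from which no strategy of Nimue makes $\sigma'_k$ win.

Put $h(\langle k,n_k\rangle)=\{T_k\}$, and let $h$ be $\varnothing$ elsewhere. Then $h\le f$, by asking the question $n_k$ and playing $T_k$. Each $\sigma_k$ fails to reduce $h$ to $g$ at the input $\langle k,n_k\rangle$. ∎

### Oracles with many keys

For a program $e$ and $X\in2^{\mathbb N}$, write $e(X)$ for $\varphi_e^X(0)$. Put
$$
H_i^A=\{e:e(A){\downarrow}=i\},\qquad
E_c^A=\{e:e(A){\downarrow}\in[m]\setminus\{c\}\}.
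$$
For $\mathcal A\subseteq2^{\mathbb N}$ define the basic oracles
$$
\mathrm{co}(\mathcal A)=\{H_i^A:A\in\mathcal A,\ i<2\},\qquad
\mathrm{enc}(\mathcal A)=\{E_c^A:A\in\mathcal A,\ c<m\}.
$$
Both are below $\boldsymbol\omega$. The co-Turing oracle of [AM] is $\mathrm{coT}(A)=\mathrm{co}(\{A\})$.

Write $\mathcal A\le_s\mathcal B$ if a single Turing functional maps every member of $\mathcal B$ to a member of $\mathcal A$. This is Medvedev reducibility.

**Lemma 2.2.**

1. *If $\mathcal A\le_s\mathcal B$, then $\mathrm{co}(\mathcal B)\le\mathrm{co}(\mathcal A)$. This applies in particular when $\mathcal B\subseteq\mathcal A$.*
2. $\mathrm{coT}(B)\vee B\equiv\boldsymbol\omega$.
3. *$\mathrm{enc}(\mathcal A)\le\mathrm{Err}$ and $\mathrm{enc}(\mathcal A)\le\mathrm{co}(\mathcal A)$.*
4. *If $D\in\mathcal A$, then $\mathrm{Err}\le\mathrm{enc}(\mathcal A)\vee D$.*

*Proof.* Each reduction makes one query to a basic oracle.

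(1) Let $\Gamma$ be the functional. For the target $H_i^B$, Nimue plays $H_i^{\Gamma(B)}$. On receiving $e$, Arthur outputs a program for $X\mapsto e(\Gamma(X))$.

(2) For the target $\{i\}$, Nimue plays $H_i^B$, and Arthur runs the reply with oracle $B$.

(3) For the target $E_c^A$, Nimue plays $[m]\setminus\{c\}$, and Arthur outputs a program whose constant value is Merlin's reply. For the second reduction, Nimue chooses $i\in\{0,1\}\setminus\{c\}$ and plays $H_i^A\subseteq E_c^A$. Arthur outputs the reply.

(4) For the target $[m]\setminus\{c\}$, Nimue plays $E_c^D$, and Arthur runs the reply with oracle $D$. ∎

The set of keys that $B$ does not compute is denoted by
$$
\mathcal N_B=\{A\in2^{\mathbb N}:A\not\le_T B\}.
$$

## 3. Finite certificates

Fix a set $B$ and finitely many basic oracles $G_j$. For each $j$, fix a c.e. family $\mathcal C_j$ of finite sets, given by canonical indices, such that **every member of $\mathcal C_j$ meets every member of $G_j$**.

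A *position* is a finite sequence of Merlin's replies. The empty position is $\varepsilon$. We write $sr$ for $s$ extended by $r$, and $sR=\{sr:r\in R\}$.

Let $\sigma$ be a partial $B$-computable Arthur strategy with its input fixed. At each position where it is defined, it either outputs a number or queries some $G_j$.

For a finite set $V\subseteq\mathbb N$, let $W(V)$ be the least set of positions satisfying these two rules.

* If $\sigma$ outputs an element of $V$ at $s$, then $s\in W(V)$.
* If $\sigma$ queries $G_j$ at $s$, and $sR\subseteq W(V)$ for some $R\in G_j$, then $s\in W(V)$.

Define $C(V)$ by the same rules, with "$R\in\mathcal C_j$" in place of "$R\in G_j$". Informally, $W(V)$ is where Nimue can force an output in $V$, and $C(V)$ is where Merlin has a finite certificate that he can.

**Lemma 3.1.**

1. *If some strategy of Nimue makes $\sigma$ win for the target $V$, then $\varepsilon\in W(V)$.*
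2. *$C(V)$ is $B$-c.e., uniformly in $V$ and an index for $\sigma$.*
3. *If $V\cap V'=\varnothing$, then $C(V)\cap W(V')=\varnothing$.*

*Proof.* (1) At a query position outside $W(V)$, every move of Nimue allows a reply leading outside $W(V)$. So if $\varepsilon\notin W(V)$, Merlin can keep the play outside $W(V)$. He then always has a legal reply, and Arthur never outputs an element of $V$.

(2) Each rule instance has finitely many premises, and the set of rule instances is uniformly $B$-c.e.

(3) We use induction on the derivation of $s\in C(V)$. If $\sigma$ outputs an element of $V$ at $s$, then $s\notin W(V')$. Otherwise $\sigma$ queries some $G_j$ at $s$, and there is $F\in\mathcal C_j$ such that $sF$ is disjoint from $W(V')$, by the induction hypothesis. Every $R\in G_j$ meets $F$, so $sR\not\subseteq W(V')$. Hence $s\notin W(V')$. ∎

We use two families $\mathcal C_j$.

* For $\mathrm{Err}$, we use the two-element subsets of $[m]$.
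* For $\mathrm{co}(\mathcal A)$, we use the *covers*. A cover is a finite set $F$ of programs such that, for every $X\in2^{\mathbb N}$ and every $i<2$, some $e\in F$ has $e(X){\downarrow}=i$.

A cover meets every $H_i^A$, whatever $\mathcal A$ is. By compactness, $F$ is a cover exactly when there is $\ell$ such that, for every binary string $\tau$ of length $\ell$ and every $i<2$, some $e\in F$ outputs $i$ within $\ell$ steps with oracle $\tau$. So the family of covers is c.e.

**Proposition 3.2.** *If $p$ is a partial function and $p\le\mathrm{co}(\mathcal N_B)\vee\mathrm{Err}\vee B$, then $p\le B$. In particular, $\mathrm{co}(\mathcal N_B)\vee\mathrm{Err}\vee B<\boldsymbol\omega$.*

*Proof.* Consider a $B$-computable strategy $\sigma$ that queries $\mathrm{co}(\mathcal N_B)$ and $\mathrm{Err}$. We claim that $W(V)\subseteq C(V)$ for every finite $V$. It suffices to show that $C(V)$ is closed under the rules defining $W(V)$. The output rule is the same for both sets.

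Suppose $\sigma$ queries $\mathrm{Err}$ at $s$, and $sR\subseteq C(V)$ for some $R\in\mathrm{Err}$. Since $|R|=m-1\ge2$, we get $s\in C(V)$.

Suppose $\sigma$ queries $\mathrm{co}(\mathcal N_B)$ at $s$, and $sH_i^A\subseteq C(V)$ with $A\not\le_T B$. The set
$$
S=\{e:se\in C(V)\}
$$
is $B$-c.e. and contains $H_i^A$. For $k\in\mathbb N$ and $v<2$, computably choose a program $q_{k,v}$ with
$$
q_{k,v}(X)=(X(k)+v)\bmod 2 .
$$
Then $q_{k,v}\in S$ when $v\equiv A(k)+i\pmod 2$. If for each $k$ only one of $q_{k,0},q_{k,1}$ belonged to $S$, we could compute $A(k)$ from $B$ by waiting for that one to appear. Since $A\not\le_T B$, both belong to $S$ for some $k$. They form a cover, so $s\in C(V)$. This proves the claim.

Now take a reduction of $p$. Write $W_n$ and $C_n$ for the sets associated with Arthur's strategy on input $n$. If $n\in\operatorname{dom}p$, then
$$
\varepsilon\in W_n(\{p(n)\})\subseteq C_n(\{p(n)\}).
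$$
By Lemma 3.1(3), $\varepsilon\notin C_n(\{v\})$ for $v\ne p(n)$. So $B$ computes $p(n)$ by searching for $v$ with $\varepsilon\in C_n(\{v\})$.

The last assertion follows because the Turing jump $B'$ is below $\boldsymbol\omega$ but not below $B$. ∎

**Corollary 3.3.** *For every $\mathcal A\subseteq2^{\mathbb N}$ and every set $B$, the following are equivalent.*

1. *$B$ computes a member of $\mathcal A$.*
2. $\mathrm{coT}(B)\le\mathrm{co}(\mathcal A)$.
3. $\mathrm{co}(\mathcal A)\vee B\equiv\boldsymbol\omega$.

*Proof.* Lemma 2.2(1) gives $1\Rightarrow2$, and Lemma 2.2(2) gives $2\Rightarrow3$. If 1 fails, then $\mathcal A\subseteq\mathcal N_B$, so 3 fails by Proposition 3.2. ∎

For example, the single degree $\mathrm{co}(\mathcal N_\varnothing)<\boldsymbol\omega$ lies above $\mathrm{coT}(\mathbf a)$ for every nonzero Turing degree $\mathbf a$.

## 4. A separation relative to generic sets

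We write $\prec$ and $\preceq$ for the initial segment relations. A set $D$ is *1-generic* if, for every c.e. set $S$ of binary strings, some $\rho\prec D$ either belongs to $S$ or has no extension in $S$. The 1-generic sets are noncomputable and form a comeager class.

The next lemma uses Merlin's freedom to reply with partial, self-referential programs.

**Lemma 4.1.** *Let $D$ be 1-generic, let $A\not\le_T D$, and let $i<2$. Suppose that $R_0,\dots,R_{m-1}$ are $D$-c.e. and*
$$
H_i^A\subseteq R_0\cup\dots\cup R_{m-1}.
$$
*Then some $R_c$ contains a cover.*

*Proof.* Fix oracle programs enumerating the sets $R_c$ from $D$. For a binary string $\delta$, let $R_c^\delta$ be the finite set enumerated in $|\delta|$ steps with oracle $\delta$. These sets increase when $\delta$ is extended, and $R_c=\bigcup_{\delta\prec D}R_c^\delta$.

Suppose that no $R_c$ contains a cover. The set of $\delta$ for which some $R_c^\delta$ contains a cover is c.e. and contains no initial segment of $D$. By 1-genericity there is $\rho\prec D$ such that
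$$
\text{for all }\delta\succeq\rho\text{ and all }c<m,\quad R_c^\delta\text{ contains no cover.} \tag{$\dagger$}
$$

We define a computable family of programs $e_\tau$, indexed by binary strings $\tau$. The definition refers to the family itself, which is permitted by the recursion theorem for oracle programs.

All the programs share one search, which does not consult their oracle. It looks, in a fixed order, for a string $\delta\succeq\rho$, a number $c<m$, and three distinct strings $\tau_0,\tau_1,\tau_2$ such that
$$
\tau_1\text{ and }\tau_2\text{ are incompatible},\qquad
e_{\tau_0},e_{\tau_1},e_{\tau_2}\in R_c^\delta .
$$
With oracle $X$, the program $e_\tau$ behaves as follows.

* If $\tau\prec X$, it outputs $i$ without running the search.
* Otherwise it runs the search. If the search succeeds, it outputs $i$ when $\tau=\tau_0$, and it outputs $1-i$ when $\tau\ne\tau_0$.

*The search succeeds.* For each $\tau\prec A$ we have $e_\tau\in H_i^A$. So for some $c$, the $D$-c.e. set
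$$
T=\{\tau:e_\tau\in R_c\}
$$
contains infinitely many initial segments of $A$. If all members of $T$ were pairwise compatible, they would all be initial segments of $A$, and $D$ would compute $A$. Hence $T$ contains two incompatible strings. Being infinite, it also contains a third string. The three corresponding programs belong to $R_c^\delta$ for every sufficiently long $\delta\prec D$, and such a $\delta$ extends $\rho$.

Now let $\delta,c,\tau_0,\tau_1,\tau_2$ be the data that the search actually finds. This $\delta$ extends $\rho$, though it need not be an initial segment of $D$.

The program $e_{\tau_0}$ outputs $i$ with every oracle. Every $X$ fails to extend at least one of $\tau_1,\tau_2$, so at least one of $e_{\tau_1},e_{\tau_2}$ outputs $1-i$ with oracle $X$. Thus $\{e_{\tau_0},e_{\tau_1},e_{\tau_2}\}$ is a cover contained in $R_c^\delta$. This contradicts $(\dagger)$. ∎

**Proposition 4.2.** *If $D$ is 1-generic, then $\mathrm{Err}\not\le\mathrm{co}(\mathcal N_D)\vee D$.*

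*Proof.* Suppose there is a reduction. Let $\sigma$ be Arthur's strategy on input $0$, regarded as a $D$-computable strategy that queries $\mathrm{co}(\mathcal N_D)$. Use the sets $W(V)$ and $C(V)$ of Section 3 with $B=D$, and put
$$
U=\bigcup_{c<m}C(\{c\}).
$$

We check that $U$ is closed under the rules defining $W([m])$. This is clear for the output rule. Suppose $\sigma$ queries at $s$ and $sH_i^A\subseteq U$, where $A\not\le_T D$. The sets $R_c=\{e:se\in C(\{c\})\}$ are $D$-c.e., and their union contains $H_i^A$. By Lemma 4.1, some $R_c$ contains a cover. Hence $s\in C(\{c\})\subseteq U$.

It follows that $W([m])\subseteq U$. By Lemma 3.1(1), $\varepsilon\in W([m])$, so $\varepsilon\in C(\{c\})$ for some $c$. But the reduction also wins for the target $[m]\setminus\{c\}$, so $\varepsilon\in W([m]\setminus\{c\})$. This contradicts Lemma 3.1(3). ∎

## 5. Choosing the keys

We use Mycielski's theorem in the following form [Ke, Theorem 19.1]:

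> If $U\subseteq2^{\mathbb N}$ and $U'\subseteq2^{\mathbb N}\times2^{\mathbb N}$ are comeager, there is a nonempty perfect set $P\subseteq U$ such that $(X,Y)\in U'$ for all distinct $X,Y\in P$.

Such a $P$ has cardinality $\mathfrak c$. We also need three standard category facts.

**Lemma 5.1.** *For every set $A$, the following classes are meager.*

1. *$\{X:h\le A\oplus X\}$, for any oracle $h\not\le A$.*
2. *The class of pairs $(X,Y)$ such that some noncomputable set is computable from each of $X$ and $Y$.*
3. $\{(X,Y):Y\le_T A\oplus X\}$.

*Proof.* (1) Let $Z_e$ be the class of $X$ such that $e$ witnesses $h\le A\oplus X$. Suppose $Z_e$ is dense above a string $\rho$. Given $n$, use $A$ to search for $\delta\succeq\rho$ with $\varphi_e^{A\oplus\delta}(n){\downarrow}$, and output the value. If $h(n)\ne\varnothing$, the search halts. The value lies in every member of $h(n)$, because $\delta$ extends to a member of $Z_e$. Thus $h\le A$, a contradiction. So every $Z_e$ is nowhere dense.

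(2) Let $Z_{e,e'}$ be the class of pairs for which $\varphi_e^X=\varphi_{e'}^Y$ is total and noncomputable. Suppose it is dense above $(\rho,\rho')$. Then any two convergent computations $\varphi_e^\delta(n)$ and $\varphi_{e'}^{\delta'}(n)$, with $\delta\succeq\rho$ and $\delta'\succeq\rho'$, agree. For a pair in $Z_{e,e'}$ extending $(\rho,\rho')$, we can therefore compute the common function by searching for such a $\delta$. This is a contradiction, so every $Z_{e,e'}$ is nowhere dense.

(3) The class is Borel, and for each $X$ its section is countable. The Kuratowski–Ulam theorem [Ke, Theorem 8.41] says that a Borel set with meager sections is meager. ∎

Let $\mathcal H$ be the set of tests $h$ with $\mathbf 0<h\le\boldsymbol\omega$.

**Lemma 5.2.** *There are 1-generic sets $D_h$, for $h\in\mathcal H$, such that $h\not\le D_h$, and $D_{h'}\not\le_T D_h$ whenever $h'\ne h$.*

*Proof.* Well-order $\mathcal H$ so that each element has fewer than $\mathfrak c$ predecessors, and choose the sets by recursion.

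At stage $h$, apply Mycielski's theorem together with Lemma 5.1(1) and (2), taking $A=\varnothing$. We obtain a perfect set $P$ of 1-generic sets such that $h\not\le X$ for all $X\in P$, and no two distinct members of $P$ compute a common noncomputable set.

Each previously chosen key computes only countably many members of $P$. Being noncomputable, it is computed by at most one member of $P$. So fewer than $\mathfrak c$ members of $P$ are Turing comparable with an earlier key. Let $D_h$ be any other member. ∎

## 6. Proof of Theorem A

For an oracle $g$, put
$$
M(g)=\{0^e1X: e\text{ witnesses }g\le X\}\subseteq2^{\mathbb N},
$$
where $0^e1X$ denotes concatenation.

**Lemma 6.1.**

1. *If $f\le g$, then $M(f)\le_s M(g)$.*
2. *A set $B$ computes a member of $M(g)$ if and only if $g\le B$.*
3. *$\mathrm{co}(M(A))\equiv\mathrm{coT}(A)$ for every set $A$.*

*Proof.* (1) Fix a reduction of $f$ to $g$. Given $0^e1X\in M(g)$, compute an index $e'$ for the following program: simulate Arthur's strategy, answering each question $q$ with $\varphi_e^X(q)$. By $(*)$, this reply is legal whichever member of $g(q)$ Nimue chooses. So on input $n$, the simulation ends with an element of $T$ for every $T\in f(n)$. Hence $0^{e'}1X\in M(f)$.

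(2) This is immediate from $(*)$ and transitivity.

(3) From $0^e1X\in M(A)$ we uniformly compute $A=\varphi_e^X$. Conversely, $A$ computes a member of $M(A)$. Apply Lemma 2.2(1) in both directions. ∎

For $g\le\boldsymbol\omega$, define
$$
K(g)=\{D_h:h\in\mathcal H,\ h\not\le g\},\qquad
\Phi(g)=\mathrm{co}(M(g))\vee\mathrm{enc}(K(g)).
$$
The degree $\Phi(g)$ is basic and at most $\boldsymbol\omega$.

**Part 1.** Suppose $f\le g$. Lemmas 6.1(1) and 2.2(1) give $\mathrm{co}(M(g))\le\mathrm{co}(M(f))$. Also $K(g)\subseteq K(f)$, so $\mathrm{enc}(K(g))\subseteq\mathrm{enc}(K(f))$. Hence $\Phi(g)\le\Phi(f)$. In particular, $\Phi$ is well defined on degrees.

Now suppose $f\not\le g$. By Lemma 2.1 there is a test $h\le f$ with $h\not\le g$. Then $h\in\mathcal H$. Put $D=D_h$. Since $D\in K(g)$, Lemma 2.2(4) gives
$$
\mathrm{Err}\le\Phi(g)\vee D .
$$

On the other hand, $D$ computes none of the keys used in $\Phi(f)$:

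* If $D$ computed a member of $M(f)$, we would have $h\le f\le D$, contrary to Lemma 5.2.
* Each member of $K(f)$ is $D_{h'}$ for some $h'\not\le f$. Then $h'\ne h$, so $D_{h'}\not\le_T D$.

Thus $M(f)\cup K(f)\subseteq\mathcal N_D$. By Lemma 2.2(1) and (3), $\Phi(f)\le\mathrm{co}(\mathcal N_D)$. Proposition 4.2 now gives
$$
\mathrm{Err}\not\le\Phi(f)\vee D .
$$
Therefore $\Phi(g)\not\le\Phi(f)$.

**Part 2.** If $g\le B$, then $\mathrm{coT}(B)\le\mathrm{co}(M(g))\le\Phi(g)$, by Lemma 6.1(2) and Corollary 3.3. If $\mathrm{coT}(B)\le\Phi(g)$, then $\Phi(g)\vee B=\boldsymbol\omega$ by Lemma 2.2(2).

If $g\not\le B$, then $M(g)\subseteq\mathcal N_B$. Together with Lemma 2.2(3), this gives
$$
\Phi(g)\vee B\le\mathrm{co}(\mathcal N_B)\vee\mathrm{Err}\vee B. \tag{$\ddagger$}
$$
The right side is strictly below $\boldsymbol\omega$ by Proposition 3.2. This closes the cycle of implications.

**Endpoints.** Part 2 with $\mathbf g=\mathbf b=\mathbf 0$ gives $\Phi(\mathbf 0)=\boldsymbol\omega$. Both $M(\boldsymbol\omega)$ and $K(\boldsymbol\omega)$ are empty, so $\Phi(\boldsymbol\omega)=\mathbf 0$.

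**Part 3.** The first assertion follows from $(\ddagger)$ and Proposition 3.2.

Let $\mathbf 0<\mathbf g<\boldsymbol\omega$. Taking $\mathbf b=\mathbf 0$ shows that no nonzero subTuring degree is below $\Phi(\mathbf g)$. By Part 1, $\Phi(\mathbf g)$ is a nonzero basic degree, so it is not below any Turing degree. Every partial function reduces to a total extension of itself. Hence $\Phi(\mathbf g)$ is not below any subTuring degree.

**Part 4.** By Lemma 6.1(3), $\Phi(A)=\mathrm{coT}(A)\vee\mathrm{enc}(K(A))$. By Lemma 2.2(3), $\mathrm{enc}(K(A))\le\mathrm{Err}$. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

**$1\Rightarrow2$.** By Lemma 2.1, the map
$$
g\longmapsto\{h:h\text{ is a test and }h\le g\}
$$
embeds $\mathcal D$ into the power set of a set of size $\mathfrak c$.

**$2\Rightarrow3$.** Complementation reverses the order of $\mathcal P(\mathbb R)$. So it suffices to give an order-preserving embedding of $\mathcal P(\mathbb R)$ into the basic degrees of the interval.

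Let $A<_T B$ represent $\mathbf a<\mathbf b$. By Lemma 5.1(1) and (3) and Mycielski's theorem, there is a set $P\subseteq2^{\mathbb N}$ of size $\mathfrak c$ such that
$$
B\not\le_T A\oplus X\quad\text{and}\quad Y\not\le_T A\oplus X
\qquad\text{for all distinct }X,Y\in P .
$$
For $S\subseteq P$, put
$$
\mathcal A_S=\{A\oplus B\}\cup\{A\oplus X:X\in S\}.
$$
Then $\{A\}\le_s\mathcal A_S\le_s\{B\}$, so
$$
\mathrm{coT}(B)\le\mathrm{co}(\mathcal A_S)\le\mathrm{coT}(A).
$$

The map $S\mapsto\mathrm{co}(\mathcal A_S)$ preserves order. For $X\in P$, the set $A\oplus X$ computes a member of $\mathcal A_S$ exactly when $X\in S$. By Corollary 3.3,
$$
X\in S\iff\mathrm{coT}(A\oplus X)\le\mathrm{co}(\mathcal A_S).
$$
So the map also reflects order.

**$3\Rightarrow1$** is trivial.

For the final assertions, note that $\mathcal D$ itself satisfies condition 1. A partial order of size at most $\mathfrak c$ satisfies condition 2, by sending each element to its principal lower set. The graphs of the functions $\mathbb R\to\{0,1\}$ form an antichain of size $2^{\mathfrak c}$ in $\mathcal P(\mathbb R\times\{0,1\})\cong\mathcal P(\mathbb R)$. ∎

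### Proof of Theorem C

We use Selman's theorem [S]: $X\le_e Y$ if and only if, for every set $B$, if $Y$ is $B$-c.e. then $X$ is $B$-c.e. The Turing degrees sit inside the enumeration degrees via $A\mapsto A\oplus\overline A$.

For $X\subseteq\mathbb N$, let
$$
\mathcal E(X)=\bigl\{Z: X=\{n:\exists t\ \langle n,t\rangle\in Z\}\bigr\}.
$$
A set $B$ computes a member of $\mathcal E(X)$ exactly when $X$ is $B$-c.e.

Suppose $X\le_e Y$. Running the enumeration operator turns each enumeration of $Y$ uniformly into an enumeration of $X$. Thus $\mathcal E(X)\le_s\mathcal E(Y)$, and so $\mathrm{co}(\mathcal E(Y))\le\mathrm{co}(\mathcal E(X))$.

Conversely, suppose $\mathrm{co}(\mathcal E(Y))\le\mathrm{co}(\mathcal E(X))$, and let $Y$ be $B$-c.e. By Corollary 3.3,
$$
\mathrm{coT}(B)\le\mathrm{co}(\mathcal E(Y))\le\mathrm{co}(\mathcal E(X)).
$$
By the same corollary, $X$ is $B$-c.e. Selman's theorem gives $X\le_e Y$.

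So $X\mapsto\mathrm{co}(\mathcal E(X))$ induces an order-reversing embedding of the enumeration degrees. It extends $\mathrm{coT}$, because $\mathcal E(A\oplus\overline A)$ and $\{A\}$ are Medvedev equivalent.

Finally, for $\mathcal A\subseteq2^{\mathbb N}$, let $\mathcal A^\uparrow$ be the class of sets that compute a member of $\mathcal A$. By definition, $\mathcal A$ is Muchnik reducible to $\mathcal B$ when $\mathcal B^\uparrow\subseteq\mathcal A^\uparrow$. Corollary 3.3 gives
$$
\mathcal A^\uparrow=\{B:\mathrm{coT}(B)\le\mathrm{co}(\mathcal A^\uparrow)\}.
$$
Together with Lemma 2.2(1), this shows that $\mathcal B^\uparrow\subseteq\mathcal A^\uparrow$ if and only if $\mathrm{co}(\mathcal B^\uparrow)\le\mathrm{co}(\mathcal A^\uparrow)$. ∎
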